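\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}

\begin{document}

\title{Optical-depth limit on photon statistics and entanglement of pump and probe fields in Electromagnetically Induced Transparency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that coherent beams leave any sample of independently decaying atoms in a state that has suffered a definite linear loss. The result is exact for arbitrary detunings, intensities and atom numbers. For a symmetric $\Lambda$ medium of optical depth $d$, no Fano factor, intensity-difference noise or inseparability variance can be less than $2/(d+2)$ of shot noise. Within linearized fluctuation theory, we then show that copropagating pump and probe fields reach an inseparability variance $6/d$ at large $d$ if the probe amplitude grows linearly along the medium. For strongly asymmetric transitions the same scheme approaches the corresponding bound, including its constant.
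\end{abstract}

\pacs{42.50.Gy, 42.50.Lc, 42.50.Ar, 03.67.Bg}
\maketitle

Electromagnetically Induced Transparency (EIT) lets two laser beams interact strongly through three-level atoms with little absorption. Garrido Alzar {\it et al.}~\cite{source} observed that both beams become super-poissonian and that their intensities become correlated. They described this with a linearized cavity model in which both fields are quantized, and asked whether the correlations can be quantum. Entanglement was subsequently predicted in cavity models~\cite{alzar,dantan}. For propagating beams, Yang and Xiao~\cite{yang} predicted strong entanglement induced by ground-state dephasing, neglecting depletion of the mean fields. Chuang, Lee and Yu~\cite{chuang} found that mechanism to be weak. With a small two-photon detuning, they obtained an inseparability variance that saturates at one half of the separable value as the optical depth $d$ grows. More is possible in related systems. Lukin {\it et al.}~\cite{lukin} studied counterpropagating Stokes and anti-Stokes fields in a double-$\Lambda$ medium, and their formulas give a noise of order $1/d$ near the oscillation threshold. Forward wave mixing was analyzed in Refs.~\cite{glorieux,erukh}, and a spin oscillator of quantum cooperativity $C_q$ can squeeze light to $1/(1+C_q)$ of shot noise~\cite{baer}. Each of these results concerns a particular scheme in a linearized theory. None tells us how well an arbitrary scheme could do with the same atoms.

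In this Letter we derive such a limit, to our knowledge for the first time, without linearization. We then show how pump and probe can approach it. The key is to grade the parametric gain along the medium. In the same model, this improves on uniform forward mixing by a factor $\frac14\ln d$ and on uniform backward mixing by a factor $\pi^2/8$.

Our model consists of $N$ atoms with ground states $|1\ra$, $|2\ra$ and excited state $|0\ra$. The transition $\sigma_{jk}=|j\ra\la0|$ of atom $k$ decays at the rate $\Gamma_j$, and $\Gamma=\Gamma_1+\Gamma_2$. A part $\gamma_j<\Gamma_j$ of this rate feeds beam $j$ (1 for the pump, 2 for the probe), which occupies one spatial mode. The rest feeds a reservoir $B_{jk}$, independent for each atom and transition. The inputs $A_j^{\rm in}(t)$ are coherent, the reservoirs are in vacuum, and each field has commutator $\delta(t-t')$ with its adjoint. The initial atomic state is arbitrary but uncorrelated with these fields. The resonant optical depths are $d_j=4N\gamma_j/\Gamma$, and we write $d=\sqrt{d_1d_2}$. We call the medium symmetric if $\Gamma_1=\Gamma_2$ and $d_1=d_2$.

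In the dipole, rotating-wave and Markov approximations, with $\hbar=1$, any atomic operator $O$ obeys~\cite{cascade}
\begin{align}
\dot O={}&i[H_{\rm at},O]+\sum_{jk}\Big\{[\sigma_{jk}^\dagger,O]\Big(\frac{\Gamma_j}{2}\sigma_{jk}+i\Phi_{jk}\Big)\nonumber\\
&+\Big(\frac{\Gamma_j}{2}\sigma_{jk}^\dagger-i\Phi_{jk}^\dagger\Big)[O,\sigma_{jk}]\Big\}.
\label{HL}
\end{align}
Here $\Phi_{jk}=f_{jk}-i\gamma_j\sum_{l}\sigma_{jl}$, the sum running over the atoms upstream of $k$, and
\begin{align}
f_{jk}&=\sqrt{\gamma_j}\,A_j^{\rm in}+\sqrt{\Gamma_j-\gamma_j}\,B_{jk},\label{f}\\
A_j^{\rm out}&=A_j^{\rm in}-i\sqrt{\gamma_j}\sum_k\sigma_{jk}.\label{io}
\end{align}

Each transition has $N+1$ inputs, but the atoms see only the $N$ combinations (\ref{f}). The remaining one is
\begin{equation}
C_j=\sqrt{\epsilon_j}\Big(A_j^{\rm in}-\sqrt{\frac{\gamma_j}{\Gamma_j-\gamma_j}}\sum_kB_{jk}\Big),
\end{equation}
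which is normalized when
\begin{equation}
\frac1{\epsilon_j}=1+\frac{N\gamma_j}{\Gamma_j-\gamma_j}\;\longrightarrow\;1+\frac{\Gamma d_j}{4\Gamma_j}.
\label{eps}
\end{equation}
The arrow denotes $N\to\infty$ at fixed $d_j$. By inspection, $[f_{jk},C_j^\dagger]=0$ for every $k$.

Complete $C_j$ to an orthonormal basis of the $N+1$ inputs. The other $N$ basis fields span all the $f_{jk}$, as well as $A_j^{\rm in}-\sqrt{\epsilon_j}\,C_j$. By Eq.~(\ref{HL}), the atomic operators never depend on $C_1$ or $C_2$. Equation~(\ref{io}) therefore reads
\begin{equation}
A_j^{\rm out}=\sqrt{1-\epsilon_j}\,\tilde A_j+\sqrt{\epsilon_j}\,\big(C_j-\la C_j\ra\big),
\label{loss}
\end{equation}
where $\tilde A_j$, in which we have absorbed a constant, acts only on the atoms and the other basis fields. Since $A_j^{\rm out}$ and $C_j$ have free-field commutators, so does $\tilde A_j$. A change of mode basis takes a product of coherent states to another such product. Hence $C_j-\la C_j\ra$ is in vacuum and is uncorrelated with $\tilde A_1$ and $\tilde A_2$. {\it The output is exactly some two-beam state that has passed through beamsplitters with losses $\epsilon_1$ and $\epsilon_2$.}

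Three bounds follow. First, let $I=\sum_j\int w_j(t)A_j^{\rm out\dagger}A_j^{\rm out}dt$ be any real combination of photocurrents. Its shot noise is $\Sigma_1+\Sigma_2$, with $\Sigma_j=\int w_j^2\la A_j^{\rm out\dagger}A_j^{\rm out}\ra dt$. By Eq.~(\ref{loss}), its normally ordered variance equals that of the photocurrents of $\tilde A_j$ with weights $(1-\epsilon_j)w_j$. The latter combination has shot noise $\sum_j(1-\epsilon_j)\Sigma_j$ and a nonnegative variance. Thus
\begin{equation}
{\rm Var}\,I\ge\epsilon_1\Sigma_1+\epsilon_2\Sigma_2 .
\label{fano}
\end{equation}

Second, write $\|O\|^2=\la\delta O\,\delta O^\dagger+\delta O^\dagger\delta O\ra$, with $\delta O=O-\la O\ra$. For any output modes $a$ of the pump and $b$ of the probe, and any weight $\lambda>0$, the inseparability variance is
\begin{equation}
V=\|a-\lambda b^\dagger\|^2/(1+\lambda^2).
\end{equation}
Separable states have $V\ge1$~\cite{duan}. Equation~(\ref{loss}) gives $V\ge(\epsilon_1+\lambda^2\epsilon_2)/(1+\lambda^2)$. The commutator of $a-\lambda b^\dagger$ with its adjoint gives $V\ge|1-\lambda^2|/(1+\lambda^2)$. Together they imply $2V\ge\epsilon_1+\epsilon_2-|\epsilon_1-\epsilon_2|V$, that is,
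\begin{equation}
V\ge V_{\min}=\frac{\epsilon_1+\epsilon_2}{2+|\epsilon_1-\epsilon_2|}.
\label{bound}
\end{equation}
For a symmetric medium with many atoms, Eqs.~(\ref{fano}) and (\ref{bound}) both set a floor of $2/(d+2)$ relative to shot noise.

Third, a channel with pure loss $\epsilon$ distributes at most $\log_2(1/\epsilon)$ ebits per mode, even with two-way classical communication~\cite{plob}. The distillable entanglement per pair of output modes, Gaussian or not, thus satisfies
\begin{equation}
E\le\min_j\log_2(1/\epsilon_j).
\label{Eup}
\end{equation}

The proof used neither the form of $H_{\rm at}$ nor the algebra of the $\sigma_{jk}$. It allows extra levels and reservoirs, Doppler shifts, time-dependent classical drives, interactions between atoms, and either direction of propagation. Since mixing states cannot lower the average variance, Eqs.~(\ref{fano}) and (\ref{bound}) also hold for lasers with classical excess noise. The quantity $1-\epsilon_j$ is the collective branching ratio familiar from the theory of quantum memories~\cite{gorshkov}. As in that theory, independent side emission is essential, and ordered arrays need not obey the assumption~\cite{asenjo}.

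We now ask how closely Eq.~(\ref{bound}) can be approached. From here on we take $N\to\infty$ at fixed $d_j$ and linearize in the fluctuations, as in Refs.~\cite{source,chuang,lukin}. Following Ref.~\cite{lukin}, we tune one field far from resonance and the other close to it. With real mean fields $\Omega_j=\sqrt{\gamma_j}\la A_j\ra$ and detunings $\Delta_j$, each atom has the Hamiltonian $\sum_j[\Delta_j|j\ra\la j|+\Omega_j(\sigma_j+\sigma_j^\dagger)]$. We choose
\begin{equation}
\Delta_1=W(c^2-s^2),\quad\Omega_1=Wcs,\quad\Delta_2=-Ws^2,
\end{equation}
with $c^2+s^2=1$. The pump dresses the atom into $|g\ra=c|1\ra+s|0\ra$ and $|x\ra=c|0\ra-s|1\ra$. The state $|x\ra$ is degenerate with $|2\ra$, and $|g\ra$ lies $W$ above both. In this basis
\begin{align}
\sigma_1&=c^2|g\ra\la x|-s^2|x\ra\la g|+cs\big(|g\ra\la g|-|x\ra\la x|\big),\nonumber\\
\sigma_2&=s|2\ra\la g|+c|2\ra\la x|.
\label{dressed}
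\end{align}

As $W\to\infty$ the secular approximation becomes exact. The five terms of Eq.~(\ref{dressed}) then act as separate jump operators, and the probe carrier couples only $|2\ra$ and $|x\ra$. The dressing is uniform along the medium, because the pump phase and the splitting $(\Delta_1^2+4|\Omega_1|^2)^{1/2}$ change by $O(1/W)$. The stationary populations $n_g,n_x,n_2$ and the coherence $T=\la\,|2\ra\la x|\,\ra$ satisfy
\begin{gather}
(\Gamma_1s^4+\Gamma_2s^2)n_g=\Gamma_1c^4n_x,\qquad T=-\frac{iJ}{2c\Omega_2},\nonumber\\
J\equiv\Gamma_2(s^2n_g+c^2n_x)=\frac{4c^2\Omega_2^2(n_2-n_x)}{\Gamma c^2+2\gamma_0}.
\label{steady}
\end{gather}
We have included ground-state dephasing through the jump operator $\sqrt{2\gamma_0}\,|2\ra\la2|$.

The fluctuations at the analysis frequency $W$ are carried by four sidebands,
\begin{align}
\delta A_1&=a\,e^{iWt}+a'e^{-iWt},\nonumber\\
\delta A_2&=ib\,e^{-iWt}+ib'e^{iWt}.
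\label{side}
\end{align}
They couple only to the slowly varying coherences $P=|g\ra\la x|$ and $S=|g\ra\la2|$, averaged over a thin slice at position $z\in[0,1]$. With $\mathcal E=\sqrt{\gamma_1}(c^2a-s^2a'^\dagger)$, we find
\begin{align}
\dot P={}&-\gamma_PP-ic\Omega_2S-i(n_g-n_x)\mathcal E\nonumber\\
&+Ts\sqrt{\gamma_2}\,b^\dagger+F_P,\label{P}\\
\dot S={}&-\gamma_SS-ic\Omega_2P+iT^*\mathcal E\nonumber\\
&-(n_g-n_2)s\sqrt{\gamma_2}\,b^\dagger+F_S,\label{S}
\end{align}
where $\gamma_P=\Gamma/2+\Gamma_1c^2s^2$ and $\gamma_S=\Gamma s^2/2+\gamma_0$. For copropagating beams,
\begin{align}
\partial_za&=-iN\sqrt{\gamma_1}\,c^2P,&\partial_zb^\dagger&=-N\sqrt{\gamma_2}\,sS,\nonumber\\
\partial_za'&=iN\sqrt{\gamma_1}\,s^2P^\dagger,&\partial_zb'&=0.
\label{prop}
\end{align}
The Langevin forces obey $\la\{F_\alpha,F_\beta^\dagger\}\ra=D_{\alpha\beta}\,\delta(t-t')\delta(z-z')/N$. Dissipation changes $n_g$, $n_x$ and $n_2$ at the rates $0$, $-J$ and $J$, so the Einstein relations give
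\begin{gather}
D_{PP}=2\gamma_P(n_g+n_x)-J,\quad D_{PS}=s^2(\Gamma+\Gamma_1c^2)T,\nonumber\\
D_{SS}=2\gamma_S(n_g+n_2)+J.
\end{gather}

Next we let $s\to0$ while holding fixed
\begin{equation}
q=\frac{\Gamma s}{2\Omega_2},\qquad y=1+\frac{2\gamma_0}{\Gamma s^2},\qquad\rho=\frac{\Gamma_2}{\Gamma_1}.
\end{equation}
The sideband $a'$ decouples. Equation~(\ref{steady}) yields $n_g\to n=1/(1+\rho q^2)$ and $n_g-n_2\to p=(1-\rho q^2)n$, with $J/s^2\to\Gamma\rho n$ and $T/s\to-i\rho qn$. From now on the sidebands are narrow-band modes at line center, where Eqs.~(\ref{P}) and (\ref{S}) become
\begin{align}
\frac\Gamma2\Big(P+\frac{isS}{q}\Big)&=-in\sqrt{\gamma_1}\,a+F_P,\nonumber\\
\frac\Gamma2\Big(ysS+\frac{iP}{q}\Big)&=-\rho qn\sqrt{\gamma_1}\,a-p\sqrt{\gamma_2}\,b^\dagger+\frac{F_S}{s}.\nonumber
\end{align}
Solving these and substituting in Eq.~(\ref{prop}), with $h=q/(1+yq^2)$, we obtain
\begin{equation}
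\partial_z\begin{pmatrix}a\\b^\dagger\end{pmatrix}
=K\begin{pmatrix}a\\b^\dagger\end{pmatrix}
+h\begin{pmatrix}-\sqrt{d_1}\,(iqy\,\xi_P+\xi_S)\\ \sqrt{d_2}\,(i\xi_P-q\,\xi_S)\end{pmatrix},
\label{main}
\end{equation}
\begin{equation}
K=\frac h2\begin{pmatrix}-d_1qn(y-\rho)&d\,p\\ d&d_2\,qp\end{pmatrix}.
\end{equation}
The sources $\xi_P=F_P\sqrt{N/\Gamma}$ and $\xi_S=F_S\sqrt{N/\Gamma}/s$ are mutually uncorrelated and white in $z$, with symmetrized strengths $n$ and $y+\rho n$. These equations hold for any profile $q(z)$.

To isolate the quiet combination $X=a-\lambda b^\dagger$, we let its weight evolve according to
\begin{equation}
\partial_z\lambda=K_{12}+(K_{11}-K_{22})\lambda-K_{21}\lambda^2,\quad\lambda(0)=1.
\label{ric}
\end{equation}
Then $X$ obeys a closed equation, and $U=\|X\|^2/2$ satisfies
\begin{align}
\partial_zU={}&-2(\lambda K_{21}-K_{11})U+\frac{h^2n}{2}\big(qy\sqrt{d_1}+\lambda\sqrt{d_2}\big)^2\nonumber\\
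&+\frac{h^2(y+\rho n)}{2}\big(\sqrt{d_1}-\lambda q\sqrt{d_2}\big)^2,
\label{U}
\end{align}
with $U(0)=1$. At the output, $V=2U/(1+\lambda^2)$.

Consider large $d$ at fixed $d_1/d_2$, $\rho$ and $y$, and suppose that $\delta=\max_zq$ is small. In terms of the gain $\kappa=qd/2$, Eq.~(\ref{ric}) reads $\partial_z\lambda=\kappa[1-\lambda^2+O(\delta)]$. Its right side points inward at both ends of an interval of width $O(\delta)$ around 1, so $\lambda=1+O(\delta)$ throughout. Equation~(\ref{U}) becomes
\begin{gather}
\partial_zU=-2\kappa U\,[1+O(\delta)]+\mu\kappa^2\,[1+O(\delta)],\label{simple}\\
\mu=\frac2{d_1}+\frac{2(y+\rho)}{d_2}.
\end{gather}
Minimizing the right side of Eq.~(\ref{simple}) over $\kappa$ gives $\partial_z(1/U)\le[1+O(\delta)]/\mu$. Every such profile therefore has $U(1)\ge[1-O(\delta)]\,\mu/(1+\mu)$.

This value is reached asymptotically by $\kappa=1/(z+z_0)$, which corresponds to the linear ramp
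\begin{equation}
\Omega_2(z)=\tfrac14\Gamma sd\,(z+z_0).
\end{equation}
The ramp can be imposed by feeding coherent light into the probe along the cell. Such displacements only add a classical term to $H_{\rm at}$ and a constant to the output, so our bounds still apply. Take $z_0=d^{-3/4}$, for which $\delta=2d^{-1/4}$. Integrating Eq.~(\ref{simple}) gives, for some $\eta=O(\delta)$,
\begin{align}
U(1)&\le z_0^{2-\eta}+\mu(1+\eta)\int_0^1\frac{(z+z_0)^{-\eta}}{(1+z_0)^{2-\eta}}\,dz\nonumber\\
&\le O(d^{-3/2})+\mu\,\frac{1+\eta}{1-\eta}.\nonumber
\end{align}
Combining the two estimates,
\begin{equation}
V=\mu\,[1+O(d^{-1/4})].
\label{graded}
\end{equation}
Without dephasing ($y=1$), Eqs.~(\ref{eps}), (\ref{bound}) and (\ref{graded}) give
\begin{equation}
\lim_{d\to\infty}\frac{V}{V_{\min}}=(1+\rho)\,\frac{d_2+(1+\rho)d_1}{d_2+\rho d_1}.
\label{ratio}
\end{equation}
For a symmetric medium the ratio is 3, and $V\simeq6/d$. The ratio tends to 1 when $\Gamma_2/\Gamma_1$ and $d_1/d_2$ tend to zero. The bound (\ref{bound}) therefore cannot be raised by any constant factor, even among noninteracting $\Lambda$ atoms.

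The physical reason for grading is visible in Eq.~(\ref{simple}). Parametric gain removes noise in proportion to $\kappa U$, while spontaneous scattering adds noise in proportion to $\kappa^2$. A large gain is useful near the entrance, where the light is still at shot noise. Farther on it mostly adds noise, and it should be reduced in step with $U$.

Two ungraded configurations provide a comparison. In the first, the beams simply copropagate through a uniform cell. Probe absorption, $\partial_z\Omega_2=-iN\gamma_2cT$, gives $\partial_z\ln q=d_2\rho nq^2/2$. For $\kappa(0)=\frac12\ln d$, the gain is then constant up to a relative error $O(\ln^2d/d)$. Equation~(\ref{simple}) gives $U(1)\simeq e^{-2\kappa}+\mu\kappa/2$, for which this gain is optimal to leading order, and
\begin{equation}
V=\tfrac14\mu\ln d+O(1/d).
\label{uniform}
\end{equation}
The saturation at $V=1/2$ found in Ref.~\cite{chuang} thus belongs to the operating point studied there. It disappears, with the same atoms and geometry, at the present detunings and analysis frequency.

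The second configuration is the counterpropagating one of Ref.~\cite{lukin}. Assuming phase matching, the second row of Eq.~(\ref{main}) changes sign. The transfer matrix $M$ from $z$ to 1 is then a rotation by $\kappa(1-z)$, up to $O(1/d)$. Just below threshold, at $\kappa=\pi/2-d^{-2/3}$, consider the output combination $a(1)-M_{12}b^\dagger(0)$. It contains the input $a(0)$ with amplitude $O(d^{-2/3})$, and the two noise terms of Eq.~(\ref{main}) with weights $\cos\kappa(1-z)$ and $\sin\kappa(1-z)$. To leading order these terms are uncorrelated and their strengths add to $2\mu\kappa^2$. Hence $V\simeq\mu\kappa^2/2=\pi^2\mu/8$, which also exceeds Eq.~(\ref{graded}).

The entanglement in Eq.~(\ref{graded}) is distillable. The state of $a$ and $b$ is Gaussian, with $\la a^2\ra=\la b^2\ra=\la ab^\dagger\ra=0$. Writing $\nu_b=\|b\|^2$, its symplectic eigenvalues obey
\begin{equation}
\nu_+\nu_-=\|a\|^2\nu_b-4|\la ab\ra|^2\le2U\nu_b ,
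\end{equation}
because the middle expression is $\nu_b$ times the minimum of $\|a-\lambda b^\dagger\|^2$ over complex $\lambda$. The entropy of a mode with eigenvalue $\nu$ is $\mathcal S(\nu)=\int_{(\nu-1)/2}^{(\nu+1)/2}\log_2(eu)\,du$. By monotonicity and concavity of the logarithm, it lies between $\log_2[e(\nu-1)/2]$ and $\log_2(e\nu/2)$. The hashing inequality~\cite{devetak,plob}, $E\ge\mathcal S(\nu_b)-\mathcal S(\nu_+)-\mathcal S(\nu_-)$, then gives $E\ge\log_2[(1-1/\nu_b)/(eU)]$. The Cauchy--Schwarz inequality applied to $[a,X^\dagger]=1$ and $[b,X]=-\lambda$ yields
\begin{equation}
\|a\|^2\ge\frac1{2U},\qquad\|b\|^2\ge\frac{\lambda^2}{2U},
\label{super}
\end{equation}
so $1/\nu_b\to0$. For a symmetric medium without dephasing, we conclude with Eq.~(\ref{Eup}) that
\begin{equation}
\log_2\frac{d}{6e}-o(1)\le E\le\log_2\Big(1+\frac d2\Big).
\end{equation}
At large $d$, no scheme can gain more than $\log_2(3e)\approx3$ ebits per mode pair over the ramp.

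The correlations can also be seen in the photon statistics measured in Ref.~\cite{source}. Direct detection senses both sidebands of each beam, so $a'$ and $b'$ must be correlated too. We add a second cell whose levels are shifted to reverse both detunings, with the probe carrier reset to give the same $|q(z)|$. There $W$, $s$ and $q$ change sign. This cell leaves $a$ and $b$ unchanged and quiets $a'+\lambda b'^\dagger$. By Eq.~(\ref{side}), the normalized photocurrent fluctuations at frequency $W$ are $I_1=a+a'^\dagger$ and $I_2=i(b'-b^\dagger)$, so that
\begin{equation}
I_1-i\lambda I_2=(a-\lambda b^\dagger)+(a'+\lambda b'^\dagger)^\dagger .
\end{equation}
The factor $i$ is an electronic shift by a quarter period. The two terms are independent, so the intensity-difference noise is $V$ times shot noise. By Eq.~(\ref{super}), each beam alone has a Fano factor of at least $[1-o(1)]/(2V)$. The beams are thus strongly super-poissonian, while their difference is strongly sub-poissonian. For two symmetric graded cells of total depth $D=2d$, without dephasing, the difference noise is $12/D$ to leading order. The floor set by Eq.~(\ref{fano}) is $2/(D+2)$.

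The bounds (\ref{fano})--(\ref{Eup}) are exact within the model. The attained values are limits of the linearized theory, taken in the order $W\to\infty$, $s\to0$, $d\to\infty$. They refer to line center, and we have not optimized the bandwidth. Approaching them calls for cold atoms, selective coupling of each beam to its transition, $W\gg d\,\Gamma$, $\Omega_2\ll\Gamma$ and $\gamma_0\ll\Gamma s^2$. For a symmetric cell with $d=1000$, the leading terms of Eqs.~(\ref{uniform}) and (\ref{graded}) are 20 and 22~dB below shot noise, and the floor is at 27~dB.

In summary, light leaving independently decaying atoms always carries a fraction of untouched vacuum, fixed by the optical depth and the branching ratio. This limits its photon statistics and entanglement, however the atoms are driven. Pump and probe in a graded EIT medium reach the resulting $1/d$ law, and they approach its constant for strongly asymmetric transitions. For a symmetric medium, the greatest distillable entanglement is $\log_2d+O(1)$ ebits per mode pair. The least inseparability variance then lies asymptotically between $2/d$ and $6/d$, and its exact constant remains open.

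\begin{thebibliography}{99}
\bibitem{source} C. L. Garrido Alzar, L. S. Cruz, J. G. Aguirre G\'omez, M. Fran\c{c}a Santos, and P. Nussenzveig, Europhys. Lett. {\bf 61}, 485 (2003).
\bibitem{alzar} C. L. Garrido Alzar, M. Fran\c{c}a Santos, and P. Nussenzveig, arXiv:quant-ph/0205119.
\bibitem{dantan} A. Dantan, J. Cviklinski, E. Giacobino, and M. Pinard, Phys. Rev. Lett. {\bf 97}, 023605 (2006).
\bibitem{yang} X. Yang and M. Xiao, arXiv:1505.04490.
\bibitem{chuang} Y.-L. Chuang, R.-K. Lee, and I. A. Yu, arXiv:1906.12025. Their variance is normalized to 4 for coherent states.
\bibitem{lukin} M. D. Lukin, A. B. Matsko, M. Fleischhauer, and M. O. Scully, Phys. Rev. Lett. {\bf 82}, 1847 (1999). The $1/d$ scaling follows from their noise spectrum and threshold condition when ground-state relaxation is neglected.
\bibitem{glorieux} Q. Glorieux {\it et al.}, Phys. Rev. A {\bf 82}, 033819 (2010).
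\bibitem{erukh} M. Erukhimova and M. Tokman, Phys. Rev. A {\bf 95}, 013807 (2017).
\bibitem{baer} C. B{\ae}rentsen, S. A. Fedorov, C. {\O}stfeldt, M. V. Balabas, E. Zeuthen, and E. S. Polzik, arXiv:2302.13633.
\bibitem{cascade} C. W. Gardiner, Phys. Rev. Lett. {\bf 70}, 2269 (1993); H. J. Carmichael, {\it ibid.} {\bf 70}, 2273 (1993).
\bibitem{duan} L.-M. Duan, G. Giedke, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. {\bf 84}, 2722 (2000).
\bibitem{plob} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. {\bf 8}, 15043 (2017).
\bibitem{gorshkov} A. V. Gorshkov, A. Andr\'e, M. Fleischhauer, A. S. S{\o}rensen, and M. D. Lukin, Phys. Rev. Lett. {\bf 98}, 123601 (2007).
\bibitem{asenjo} A. Asenjo-Garcia, M. Moreno-Cardoner, A. Albrecht, H. J. Kimble, and D. E. Chang, Phys. Rev. X {\bf 7}, 031024 (2017).
\bibitem{devetak} I. Devetak and A. Winter, Proc. R. Soc. A {\bf 461}, 207 (2005).
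\end{thebibliography}

\end{document}
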